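\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\h{\tfrac12}

\begin{document}
\title{\Large On the Reaction $A+A\to0$ at a Sparse One-Dimensional Array of
Catalytic Centers: Exact Many-Particle Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random walkers on a line that annihilate in pairs only at catalytic centers are
studied without the Smoluchowski approximation. For centers of period $L$, the
concentration is proved to be $(4\pi t)^{-1/2}+\theta a/t$, where $a$ is an
explicit length of order $L\log L$. Here $\theta\to1/\pi$ for $t\gg a^2$, and
$\theta\to1/2$ for $L^2\log L\ll t\ll a^2$. The leading term is independent of
the period exactly when $t\gg a^2$. For nonperiodic arrays, the least amount of
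catalyst is found: the decay law of the fully catalytic lattice can be obtained
with at most $n(R)$ centers in $[-R,R]$ if and only if $n(R)/\log^2R\to\infty$.
\end{abstract}

This work concerns the reaction $A+A\to0$ between particles that diffuse along a
line and can react only when they meet at a catalytic center. Oshanin and Blumen
\cite{OB} treated randomly placed centers by truncating the hierarchy of
correlation functions. Naidenov and Nechaev \cite{NN} solved the problem of $m$
particles on a lattice of centers of period $L$ and inserted the solution into
the Smoluchowski rate equation. For pair reactions, both papers concluded that
the amount of catalyst drops out of the kinetics once the diffusion length
exceeds the spacing of the centers. This conclusion relies on a closure that
gives the wrong amplitude even when every site is catalytic. We treat the full
many-particle problem for pair reactions. We find when and how fast the period
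is forgotten, and how little catalyst is enough.

Two lines of earlier work are relevant. The first deals with reactions that can
occur everywhere. In one dimension, instantaneous annihilation and coalescence
are exactly solvable \cite{BG,Arr,TM}, for instance by the method of empty
intervals \cite{DbA,bA,GPTZ}. The equations of this method do not close if two
particles can meet without reacting, and finite reaction rates have been
studied by approximate closures \cite{PDF,ZbA}. Rate equations with corrected
constants have been justified in dimensions $d\ge3$ \cite{BK,TZ}, and mean field
behavior has been proved at short times for Brownian particles that coalesce at
a finite rate \cite{BMS}. To our knowledge, the correction of order $1/t$
obtained below is new even for $L=1$.

The second line deals with one particle among small absorbers. A pair of
walkers is one walker in the plane, and the centers form a row of traps on the
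diagonal \cite{OB,NN}. Such a row acts as a partially absorbing line with a
penetration length of order $L\log L$. This is familiar from homogenization
\cite{CM} and from the theory of the Faraday cage \cite{CHT}, and a term of this
order is present in the two-particle formulas of \cite{OB,NN}. We use the
periodic two-particle solution as a corrector, in the sense of homogenization,
in the many-particle equations.

We now formulate the model. Let $S\subset\Z$ be the set of centers; a \emph{gap}
is the interval between consecutive centers. Each particle jumps to each
neighboring site at rate $1/2$. Each pair of particles at the same site of $S$
annihilates at rate $\lambda\in(0,\infty]$. The case $\lambda=\infty$ is the
instantaneous reaction of \cite{NN}, in continuous time. The initial occupation
numbers are independent Poisson variables of mean $c_0>0$. We fix $c_0$ and
$\lambda$, and write $c(x,t)$ for the mean occupation number. Put
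\be\label{a}
a=\frac{2L}{\lambda}+\sum_{n=1}^{L-1}\frac1{\sin(\pi n/L)},\qquad
\Lambda=L(1+\log L).
\ee
Apart from the solvable case $L=1$, $\lambda=\infty$, which we exclude from
Theorem 1, $a/\Lambda$ lies between two positive constants. For large $L$ we
have $a\sim\frac2\pi L\log L$.

\noindent{\bf Theorem 1.} {\it Let $S=L\Z$, let $c(t)$ be the average of $c(x,t)$
over a period, and define $\theta=\theta(L,t)$ by
\be\label{main}
c(t)=\frac1{\sqrt{4\pi t}}+\theta\,\frac at .
\ee
{\rm(i)} If $t/a^2\to\infty$, then $\theta\to1/\pi$, uniformly in $L$.\\
{\rm(ii)} If $t/(L\Lambda)\to\infty$ and $t/a^2\to0$, then $\theta\to1/2$.\\
{\rm(iii)} There is $C$ such that $1/C\le\theta\le C$ for all $L$ and all
$t\ge CL\Lambda$.\\
Moreover, as $t\to\infty$ with arbitrary $L=L(t)$, we have
$\sqrt{4\pi t}\,c(t)\to1$ if and only if $t/a^2\to\infty$.}

Call an arbitrary set $S$ \emph{effective} if $\sqrt{4\pi t}\,c(x,t)\to1$ as
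$t\to\infty$, uniformly in $|x|\le K\sqrt t$, for every $K$.

\noindent{\bf Theorem 2.} {\it {\rm(i)} If ${\rm dist}(x,S)=o(|x|/\log|x|)$ as
$|x|\to\infty$, then $S$ is effective.\\
{\rm(ii)} If $S$ is effective, then $|S\cap[\alpha R,\beta R]|/\log R\to\infty$
as $R\to\infty$, for all $\alpha<\beta$.\\
{\rm(iii)} An effective set with $|S\cap[-R,R]|\le n(R)$ for all large $R$ exists
if and only if $n(R)/\log^2R\to\infty$.}

Below, $C$ and $b$ are large and small positive constants. They may depend on
$c_0$, $\lambda$ and quantities explicitly held fixed. We take $\lambda$ finite.
The estimates are uniform as $\lambda\to\infty$ (for $L\ge2$ where $a$ occurs),
and the instantaneous reaction is obtained in this limit at fixed $x,t$.

We write $p_r(x)$ for the transition probability of one walker, $\Delta$ for the
lattice Laplacian, and $H$ for the sum of $\h\Delta$ over all spatial arguments
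of a function. We use the local limit theorem and the standard bounds for a walk
killed outside an interval. We also use the \emph{second moment bound}. Let $Z$
be the time that a walk spends in a given space-time set, and let $Z_{\max}$ be
the supremum of $\E Z$ over starting points and times. Then
$\E Z^2\le2Z_{\max}^2$, and hence
$\P(Z\ge\h\E Z)\ge(\E Z)^2/(8Z_{\max}^2)$.

\noindent{\bf Correlation functions.} It is convenient to pass to the reaction
$A+A\to A$, with the same $S$ and $\lambda$ and with initial density
$\rho_0=2c_0$. Denote its occupation numbers by $\eta_t(x)$ and their means by
$\rho(x,t)$. Give the initial particles independent fair labels $0$ or $1$, and
add labels modulo $2$ at each merger. The particles with label $1$ form the
annihilating system, so $c=\rho/2$. This equivalence is well known
\cite{Arr,Sch}.

Let $\eta^{(n)}(x_1,\dots,x_n)$ be the number of ordered $n$-tuples of distinct
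particles at $x_1,\dots,x_n$, and let $\rho_n=\E\eta^{(n)}$. Put
$V(x,y)=\lambda\one_S(x)\delta_{xy}$ and
$j(x,t)=\frac\lambda2\one_S(x)\rho_2(x,x;t)$. With $\LL$ the generator of the
process, direct calculation gives
\begin{gather}
\partial_t\rho=H\rho-j,\label{one}\\
\LL\eta^{(2)}(x,y)=(H-V)\eta^{(2)}(x,y)-\tfrac\lambda2\big[\one_S(x)\eta^{(3)}(x,x,y)
+\one_S(y)\eta^{(3)}(x,y,y)\big].\label{two}
\end{gather}
In particular $\rho\le\rho_0$. Let $X,Y$ be independent walks from $x,y$, and let
$T$ be the first ring of a clock of rate $V(X,Y)$. By (\ref{two}), for any
stopping time $\sigma\le s$,
\be\label{FK}
\rho_2(x,y;s)\le\E\big[\rho_2(X_\sigma,Y_\sigma;s-\sigma);\,T>\sigma\big].
\ee

We shall need the following inequality, in which sites may coincide:
\be\label{neg}
\rho_{n+k}(x_1,\dots,x_{n+k})\le\rho_n(x_1,\dots,x_n)\,\rho_k(x_{n+1},\dots,x_{n+k}).
\ee
Negative dependence of this type is due to \cite{Arr,BK,TZ}. We prove the form
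we need by the classical duality with Wright--Fisher diffusions \cite{Shi}. It is
enough to work on a finite ring, since all moments are dominated by those of
nonreacting particles and converge as the ring grows. The function
$g_t(f)=\E\prod_x(1-f_x)^{\eta_t(x)}$ satisfies
$$
\partial_tg=\sum_x(Hf)_x\,\partial_{f_x}g
+\frac\lambda2\sum_{x\in S}f_x(1-f_x)\,\partial^2_{f_x}g .
$$
Independently give each particle of $\eta_t$ at $x$ the color $i$ with
probability $f^i_x$, and no color with probability $1-\sum_if^i_x\ge0$. The
probability that all colors of a set $A$ appear is
$$
G^A_t(f)=\sum_{I\subset A}(-1)^{|I|}g_t\Big(\sum_{i\in I}f^i\Big).
$$
It is nondecreasing in each $f^i_x$.

Let $f(s)$ be the multitype Wright--Fisher diffusion with drift $Hf^i$ and
covariance
$d\langle f^i_x,f^k_y\rangle=V(x,y)f^i_x(\delta_{ik}-f^k_x)\,ds$. Each partial
sum of its components has the generator displayed above, so $G^A_{t-s}(f(s))$ is
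a martingale. For disjoint $A$ and $B$, the covariation of the two martingales is
nonincreasing, because different colors have nonpositive covariances. Their
product is therefore a supermartingale. Poisson initial data give
$G_0^{A\cup B}=G_0^AG_0^B$, and so $G_t^{A\cup B}\le G_t^AG_t^B$. Taking
$f^i=\varepsilon\one_{\{x_i\}}$ and comparing the leading powers of $\varepsilon$
proves (\ref{neg}).

Put $\Gamma(x,y)=\rho(x)\rho(y)-\rho_2(x,y)$. Equations (\ref{one}), (\ref{two})
and (\ref{neg}) give $\partial_t\Gamma\le H\Gamma+2j(x)\delta_{xy}$. Also
$\sum f_xf_y\Gamma(x,y)\le\sum f_x^2\rho(x)$, since the variance of
$\sum f_x\eta(x)$ is nonnegative. Suppose that $\rho\le M$ on an interval $B$ and
its neighboring sites during $[s-r,s]$. Duhamel's formula in $B\times B$ then
gives, for $x\in B$,
\begin{multline}\label{cov}
\rho(x,s)^2\le\rho_2(x,x;s)+2\int_0^r\sum_{z\in B}p_{r'}(x-z)^2j(z,s-r')\,dr'\\
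+Mp_{2r}(0)+2M^2\,\P(X\text{ leaves $B$ by time }r).
\end{multline}

\noindent{\bf Bounds on the density.} Where the gaps have length at most $L$, we
can select a subset $S'\subset S$ with spacings between $L$ and $2L$. Since $p_r$
is unimodal and $p_r\le C(1+r)^{-1/2}$,
\be\label{sums}
\begin{gathered}
\sum_{x\in S'}p_r(x-z)\le\frac C{\sqrt{1+r}}+\frac CL,\\
\int_0^r\sum_{x\in S'}p_{r'}(x-y)p_{r'}(x-z)\,dr'\le C\,\frac{\Lambda+\sqrt r}L .
\end{gathered}
\ee

We first show that the density drops by a fixed factor across a suitable box.
Let $d\ge K(L+1/M+\sqrt{\Lambda/M})$ be an integer, where $K$ is a large
constant. Suppose that the gaps meeting $[-4d,4d]$ have length at most $L$ and
that $\rho\le M$ on $[-4d,4d]\times[0,3d^2]$. We claim that
\be\label{drop}
\rho(0,3d^2)\le(1-b)M .
\ee
In this box $M-\rho$ is nonnegative and solves the heat equation with source
$j$. Represent it by a walk run backward from $(0,3d^2)$ and killed at $\pm4d$.
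The kernel of this walk is at least $b/d$ on $[-2d,2d]\times[0,2d^2]$. Let $\Phi$
be the integral of $j$ over this smaller box. If $\Phi\ge Md$, the source term
alone gives (\ref{drop}).

If $\Phi<Md$, take $B=[-2d,2d]$ and $r=d^2/100$ in (\ref{cov}), and average over
the set $\Sigma=(S'\cap[-d,d])\times[d^2,2d^2]$. Its measure is of order $d^3/L$,
and $\rho_2(x,x)=2j(x)/\lambda$ on it. By (\ref{sums}) and Kolmogorov's
inequality, the average of $\rho^2$ over $\Sigma$ is at most
$$
\frac{M^2}{50}+\frac{CM}d+\frac{C(\Lambda+d)\Phi}{d^3}
\le\Big(\frac1{50}+\frac CK\Big)M^2\le\frac{M^2}8 .
$$
Hence $\rho\le M/2$ on at least half of $\Sigma$. The time $Z$ that the backward
walk spends in this part of $\Sigma$ has $\E Z\ge bd^2/L$, and
$Z_{\max}\le Cd^2/L$ by (\ref{sums}). So the walk hits this part with probability
at least $b$. Stopping it there gives (\ref{drop}).

Now iterate (\ref{drop}) with $M_k=(1-b)^k\rho_0$ and the smallest admissible
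$d_k$, until $M_k$ falls below $M=K_1(t^{-1/2}+\Lambda/t)$. This takes at most
$C\log t$ steps. Each step uses time $3d_k^2$ and a spatial margin $4d_k$, and
$$
\sum d_k^2\le C\Big(L^2\log t+\frac1{M^2}+\frac\Lambda M\Big),\qquad
\sum d_k\le C(L\log t+\sqrt t).
$$
The first sum is at most $t/3$ if $K_1$ is large and $t\ge K_1L\Lambda$. Thus
\be\label{apriori}
\rho(x,t)\le C\big(t^{-1/2}+\Lambda/t\big)\qquad(t\ge CL\Lambda),
\ee
provided that the gaps within distance $C(\sqrt t+L\log t)$ of $x$ have length at
most $L$.

Next, if all gaps have length at most $L$, then for $r\ge1$
\be\label{surv}
\P(T>r)\le C(|x-y|+\Lambda)/\sqrt r .
\ee
Indeed, let $Z$ be the time in $[0,\Lambda^2]$ during which $X=Y\in S'$. For a
start on the diagonal, $\E Z\ge b\Lambda/L$, while $Z_{\max}\le C\Lambda/L$ by
(\ref{sums}). So the pair reacts within time $\Lambda^2$ with probability at
least $b$. Its mean time on the diagonal during such a trial is at most
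$C\Lambda$. Repeating the trials shows that its mean total time on the diagonal
before $T$ is at most $C\Lambda$.

We may assume $|x-y|<n=\lceil\sqrt r\rceil$. Let $\sigma$ be the first time that
$|X-Y|=n$. Since $H|x-y|=2\delta_{xy}$ and $H(x-y)^2=2$, optional stopping gives
$$
n\P(\sigma<T)\le|x-y|+C\Lambda,\qquad 2\E(\sigma\wedge T)\le n^2\P(\sigma<T).
$$
As $\P(T>r)\le\P(\sigma<T)+\E(\sigma\wedge T)/r$, (\ref{surv}) follows.

Combining (\ref{FK}), (\ref{neg}), (\ref{apriori}) and (\ref{surv}), we obtain for
such sets and for $s\ge s_0=C\Lambda^2$
\be\label{pair}
\rho(x,s)\le Cs^{-1/2},\qquad\rho_2(x,y;s)\le C(|x-y|+\Lambda)s^{-3/2}.
\ee
We choose $s_0$ so large that these bounds already hold from time $s_0/2$.

\noindent{\bf Empty intervals.} For half-integers $u\le v$, let $\chi_{u,v}$ be
the indicator that $(u,v)$ contains no particle. Mergers do not change it.
Counting jumps across $u$ and $v$ gives, for $u<v$,
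\be\label{chi}
\begin{gathered}
\LL\chi_{u,v}=H\chi_{u,v}-q_{u,v},\\
q_{u,v}=\h\big(\eta(u-\h)-1\big)_+\chi_{u,v}
+\h\one\{\eta(u+\h)\ge2\}\chi_{u+1,v}+\text{mirror terms at }v .
\end{gathered}
\ee
Note that $0\le q_{u,v}\le\frac14\sum_z\eta^{(2)}(z,z)$, summed over
$z=u\pm\h,\,v\pm\h$.

Let $\eta_*$ be the system that coalesces instantaneously at every site. It can
be coupled so that $\eta_*\le\eta$: mark one particle at each initially occupied
site, let marked particles survive mergers, and erase one mark whenever two marks
meet. For $\eta_*$ the term $q$ vanishes. Therefore the probability $E(\ell,s)$
that $\ell$ consecutive sites are empty in $\eta_*$ solves $\partial_sE=\Delta E$,
with $E(0,s)=1$ and $E(\ell,0)=e^{-\rho_0\ell}$. The Dirichlet kernel of this
equation from the point $1$ is
$$
k_r(\ell)=p_{2r}(\ell-1)-p_{2r}(\ell+1)=\frac\ell r\,p_{2r}(\ell).
$$
It satisfies $k_r(\ell)\le C\ell r^{-3/2}$ and
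$\sum_{\ell\ge1}k_r(\ell)=p_{2r}(0)+p_{2r}(1)\le Cr^{-1/2}$. For $s\ge1$ we have
\be\label{free}
\rho_*(s)=\frac1{\sqrt{\pi s}}+O(s^{-3/2}),\qquad
\sum_\ell\ell E(\ell,s)\le Cs,\qquad E(\ell,s)\le\frac{Cs^4}{\ell^8}.
\ee
The first relation follows from $\rho_*=\sum k_s(\ell)(1-e^{-\rho_0\ell})$, the
second from $\partial_s\sum\ell E=1$, and the third from the eighth moment of the
maximal displacement of a walk.

Put $Q=\E q$ and $e(u,v;s)=E(v-u,s)-\E\chi_{u,v}$. Then $0\le e\le E$, and $e$
vanishes at $s=0$ and at $u=v$. Moreover,
\be\label{excess}
\partial_se=He+Q,\qquad
0\le\rho(x,s)-\rho_*(s)-e(x-\h,x+\h;s)\le\rho_2(x,x;s).
\ee

To estimate $Q$, consider $F(x,y,u,v;s)=\E[\eta^{(2)}(x,y)\chi_{u,v}]$. If
$x,y<u-1$ and $u<v$, no transition changes both factors. So (\ref{two}),
(\ref{neg}) and (\ref{chi}) give
\be\label{F}
\begin{gathered}
\partial_sF=(H-V)F-W,\\
0\le W\le j(x)\rho(y)+\rho(x)j(y)+\rho_2(x,y)\sup_z\rho_2(z,z).
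\end{gathered}
\ee
We claim that if all gaps have length at most $L$, then for $s\ge s_0$ and
$\ell=v-u$
\be\label{Q}
Q(u,v;s)\le C\Lambda s^{-3/2}\min(1,s^2/\ell^4).
\ee
By (\ref{pair}) we may assume $\ell\ge100\sqrt s$. After a shift and a reflection
of the line, each term of $Q$ is at most $F(0,0,u',v';s)$, where $u',v'$ are the
half-integers nearest to $\ell/3$ and $2\ell/3$. Run four independent walks from
$0,0,u',v'$. Let $\sigma$ be the first time that one of them has moved by
$\ell/10$, and apply (\ref{F}) up to time $\sigma\wedge(s/2)$.

On $\{\sigma\le s/2\}$, bound $F$ by $\rho_2$ and continue with (\ref{FK}) until
time $s/2$. This contributes at most $Cs^{-1}\P(T>s/2,\,\sigma\le s/2)$. For the
first two walks stopped at $T\wedge s$, Burkholder's inequality and (\ref{surv})
bound the fourth moment of the maximal displacement by
$C(1+\E(T\wedge s)^2)\le C\Lambda s^{3/2}$. The other two walks are independent
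of $T$. Hence $\P(T>s/2,\,\sigma\le s/2)\le C\Lambda s^{3/2}/\ell^4$.

On $\{\sigma>s/2\}$, the last two walks enclose a fixed interval $I$ of length at
least $\ell/10$. Keep only the condition $T>s/4$, and let the first two walks move
freely for the remaining time $s/4$. This contributes at most
$$
\P(T>s/4)\,\sup_{y,z}\E\big[(p_{s/4}*\eta_{s/2})(y)\,(p_{s/4}*\eta_{s/2})(z);\
\eta_{s/2}=0\text{ on }I\big].
$$
Each convolution has fourth moment at most $Cs^{-2}$, by (\ref{neg}) and
(\ref{pair}). H\"older's inequality, (\ref{surv}) and (\ref{free}) bound the
expression by $C\Lambda s^{-3/2}s^2/\ell^4$. This proves (\ref{Q}).

\noindent{\bf Two particles on the periodic lattice.} Let $S=L\Z$. A bar will
denote the average over the $L$ simultaneous shifts of all spatial arguments.
Define the real function
$$
\psi(x,y)=-\sum_\alpha\frac{e^{i\alpha(x+y)}\,\xi_\alpha^{|x-y|}}{|\sin\alpha|},
\qquad\xi_\alpha=\frac{\cos\alpha}{1+|\sin\alpha|},
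$$
where $\alpha=\pi n/L$, $-L/2<n\le L/2$, $n\ne0$, and $0^0=1$. The operator $H$
maps each numerator to $-2|\sin\alpha|e^{2i\alpha x}\delta_{xy}$. Hence
$H\psi=2(L\one_S(x)-1)\delta_{xy}$. By (\ref{a}), $a+\psi(x,x)=2L/\lambda$ for
$x\in S$, so that
\be\label{corr}
(H-V)\psi=aV-2\delta_{xy}.
\ee
The quantity $1-\xi_\alpha$ is of order $|\alpha|$. Thus every nearest-neighbor
difference $\nabla\psi$ is bounded by $C\sum_\alpha e^{-b|\alpha||x-y|}$, and
\be\label{psi}
\sum_y|\psi(x,y)|\le CL^2,\qquad
\sum_y|\nabla\psi(x,y)|\,(|x-y|+\Lambda)\le C\Lambda^2 .
\ee

Identity (\ref{corr}) converts the number of encounters at all sites into the
number of reactions. Put $D_0(s)=\overline{\rho_2(x,x;s)}$. Multiply the
expectation of (\ref{two}) by $\psi$, sum over $y$, average, and integrate in
time. Using (\ref{neg}), (\ref{psi}) and $\bar\jmath=-\partial_s\bar\rho$, we find
\be\label{rate}
\int_{s_1}^{s_2}D_0\,ds=a\big[\bar\rho(s_1)-\bar\rho(s_2)\big]+O(L^2M^2)
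\ee
whenever $\rho\le M$ during $[s_1,s_2]$. The constant here does not depend on the
initial density.

For half-integers $\h\le z\le w$, put
$D(z,w;s)=\overline{F(x,x,x+z,x+w;s)}$, so that $D(z,z)=D_0$. Each of the four
terms of $q$ equals $\frac14\eta^{(2)}(x,x)$ times the emptiness indicator of an
interval adjacent to $x$, up to an error of at most $\eta^{(3)}(x,x,x)$. Adding a
site $y$ to the interval changes the expectation by at most $\rho_3(x,x,y)$.
Reflection symmetry and (\ref{neg}) therefore give, when $\rho\le M$,
\be\label{QD}
|\bar Q(\ell,s)-D(z,w;s)|\le C\big(z+|w-\ell|\big)MD_0(s).
\ee
We can now treat the three time ranges of Theorem 1. In each of them
$R=\sqrt t$.

\noindent{\bf Reactions at $t\gg a^2$.} Solve the averaged equation
(\ref{excess}) from time $s_0$. By (\ref{free}), the initial value contributes at
most $Cs_0t^{-3/2}$. Thus
\be\label{duh}
\bar\rho(t)-\rho_*(t)=\int_{s_0}^t\sum_{\ell\ge1}k_{t-s}(\ell)\,\bar Q(\ell,s)\,ds
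+O(a^2t^{-3/2}).
\ee
By (\ref{Q}), the integrand is at most $Ca\,t^{-1}[s(t-s)]^{-1/2}$. In particular,
\be\label{upper}
0\le\bar\rho(t)-\rho_*(t)\le Ca/t .
\ee

To find the coefficient, we rescale lengths by $R$ and put $s=R^2\tau$. Limits are
taken in the sense of distributions on $\{0<z<w,\ 0<\tau<1\}$. Define
$$
U(z,w;s)=\overline{\E[\eta(x)\chi_{x+z,x+w}]},\qquad
J(z,w;s)=\tfrac\lambda2\,\overline{\one_S(x)F(x,x,x+z,x+w;s)} .
$$
We determine in turn the limits of $U$, $J$, $D$ and $\bar Q$.

For $\eta_*$, the probability that the ordered intervals $(y_1,y_2)$ and
$(y_3,y_4)$ are both empty is $E_{12}E_{34}-E_{13}E_{24}+E_{14}E_{23}$, where
$E_{ik}=E(y_k-y_i,s)$ \cite{bA,GPTZ}. Indeed, both expressions solve the same heat
equation with the same initial and boundary values. Taking $y_{1,2}=x\mp\h$ gives
$$
U_*=\rho_*E(w-z)+E(z+\h)E(w-\h)-E(z-\h)E(w+\h).
$$
After rescaling, $E$ converges to $\EE(\ell,\tau)={\rm erfc}(\ell/(2\sqrt\tau))$.
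Its difference quotients converge as well, since $E$ is convex in $\ell$.

By (\ref{upper}), $\eta_s$ and $\eta_{*s}$ coincide in any window of length $O(R)$
with probability tending to one. The number $N$ of particles in the window has
bounded moments, by (\ref{neg}) and (\ref{pair}). At fixed $w-z=O(R)$, the sum of
$|U-U_*|$ over $z=O(R)$ is at most
$\E[N;\,\eta\ne\eta_*\text{ in the window}]$, which tends to zero. Therefore,
with $\varrho=(\pi\tau)^{-1/2}$,
$$
RU\to\varrho\,\EE(w-z)+\EE'(z)\EE(w)-\EE(z)\EE'(w).
$$

As in (\ref{F}), we have $\partial_sU=HU-J-\overline{\E[\eta(x)q]}$. The last term
is $O(aR^{-4})=o(R^{-3})$. In the rescaled relative coordinates, $H$ becomes
$\partial_z^2+\partial_w^2+\partial_z\partial_w$. Since $\partial_\tau\EE=\EE''$,
it follows that
\be\label{J}
R^3J\to-\dot\varrho\,\EE(w-z)+\EE''(z)\EE'(w)-\EE'(z)\EE''(w).
\ee

Next, test (\ref{F}) against
$$
\psi(x,y)\,\varphi\Big(\frac{y-x}R,\frac{u-x}R,\frac{v-x}R,\frac s{R^2}\Big),
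$$
where $\varphi(\zeta,z,w,\tau)$ is smooth with compact support in
$\{\max(0,\zeta)<z<w,\ 0<\tau<1\}$. Sum over $y,u,v$, average over $x$, integrate
in time, and divide by $R^4$. After summation by parts, (\ref{corr}) produces the
rescaled integral of $2(aJ-D)$ against $\varphi(0,\cdot)$. By (\ref{pair}) and
(\ref{psi}), the remaining terms are bounded as follows.
\begin{itemize}
\item The term $\psi\,(\partial_s+H)\varphi$ contributes $O(L^2R^{-4})$, since
$F\le CR^{-2}$.
\item The terms $\nabla\psi\,\nabla\varphi$ contribute $O(\Lambda^2R^{-4})$, since
$F\le C(|x-y|+\Lambda)R^{-3}$.
\item The term $W$ contributes $O(L^2R^{-4})$, since
$\int\bar\jmath\,ds\le C/R$ over the times in question.
\end{itemize}
All of these are $o(aR^{-3})$. Hence $R^3D/a$ has the same limit (\ref{J}).

By (\ref{QD}), $R^3\bar Q(\ell)/a$ and $R^3D(z,\ell+\h)/a$ differ by at most
$C\varepsilon$ when $z\le\varepsilon R$. Average over such $z$ with a smooth
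weight, pass to the limit, and let $\varepsilon\to0$. Since $\EE'(0)=-\varrho$
and $\EE''(0)=0$,
$$
\frac{R^3}a\bar Q\to\varrho\,\kappa_\tau(\ell)-\dot\varrho\,\EE(\ell,\tau),\qquad
\kappa_\tau(\ell)=\EE''(\ell,\tau)=\frac{\ell\,e^{-\ell^2/4\tau}}{\sqrt{4\pi\tau^3}} .
$$
The rescaled kernel $R^2k_{t-s}$ converges locally uniformly to
$\kappa_{1-\tau}$. By (\ref{Q}), the part of (\ref{duh}) outside a large compact
subset of $\{\ell>0,\ 0<\tau<1\}$ is an arbitrarily small multiple of $a/t$. We
may thus pass to the limit in (\ref{duh}). The Gaussian integrals are
$$
\int_0^\infty\kappa_{1-\tau}\kappa_\tau\,d\ell=\frac1{2\sqrt\pi},\qquad
\int_0^\infty\kappa_{1-\tau}\,\EE(\ell,\tau)\,d\ell
=\frac1{\sqrt\pi}\Big(\frac1{\sqrt{1-\tau}}-1\Big).
$$
They give
$$
\frac ta\big[\bar\rho(t)-\rho_*(t)\big]\to
\frac1{2\pi}\int_0^1\Big[\tau^{-1/2}
+\tau^{-3/2}\Big(\frac1{\sqrt{1-\tau}}-1\Big)\Big]d\tau=\frac{2+2}{2\pi}=\frac2\pi .
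$$
With $c=\bar\rho/2$ and (\ref{free}), this proves Theorem 1(i).

\noindent{\bf Reactions at $L\Lambda\ll t\ll a^2$.} Put $\mu=a/t$ and
$f(\tau)=\bar\rho(\tau t)/\mu$. In this range $t^{-1/2}\ll\mu\ll1$, so we must show
that $f(1)\to1$.

Fix $\varepsilon>0$. By (\ref{apriori}), $\rho\le C\mu$ during
$[\varepsilon t/2,t]$. Average (\ref{cov}) with $B=\Z$ and $r=\varepsilon t/2$,
and integrate over any subinterval of $[\varepsilon t,t]$. By Jensen's inequality,
$\int\bar\rho^2\,ds\le\int D_0\,ds+C\mu\sqrt t$. Both $\mu\sqrt t$ and $L^2\mu^2$
are $o(t\mu^2)$, so (\ref{rate}) yields
$$
f(\tau_1)-f(\tau_2)\ge\int_{\tau_1}^{\tau_2}f^2\,d\tau-o(1)
\qquad(\varepsilon\le\tau_1<\tau_2\le1).
$$
The functions $f$ are monotone and uniformly bounded on $[\varepsilon,1]$. Every
subsequential pointwise limit satisfies $f'\le-f^2$ almost everywhere, and hence
$f(1)\le1/(1-\varepsilon)$. Thus $\limsup f(1)\le1$.

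For the lower bound, reduce the initial density to $K\mu$, with $K$ fixed. This
can only decrease $\rho$, since additional particles can be made to lose every
merger with the original ones. Now $\rho\le K\mu$ at all times. Choose $r$ with
$L^2\ll r\ll t$. In time $r$ a walk becomes equidistributed modulo $L$, so
(\ref{one}) and (\ref{neg}) give $D_0(s)\le(1+o(1))\bar\rho(s-r)^2$ for $s\ge r$.
By (\ref{rate}), every limit of the new functions $f$ is Lipschitz on $[0,1]$,
with $f(0)=K$ and $f'\ge-f^2$. Hence $f(1)\ge K/(1+K)$. Letting $K\to\infty$
proves Theorem 1(ii).

\noindent{\bf Reactions at $t$ of order $a^2$.} If Theorem 1(iii) failed, there
would be a sequence with $t/(L\Lambda)\to\infty$ along which $\theta$ leaves every
compact subset of $(0,\infty)$. By the two preceding cases, we may assume that
$t/a^2$ has a finite positive limit. Then $L=o(R)$.

By (\ref{apriori}), $\bar\rho(t/2)\le C/R$. Since $\bar\rho\ge\rho_*$, we can fix
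$\varepsilon>0$ such that $\bar\rho(\varepsilon t)-\bar\rho(t/2)\ge1/R$. During
$[\varepsilon t,t/2]$ we have $\rho\le C/R$. So (\ref{QD}) with $z=w=\h$ gives
$\bar Q(\ell)\ge D_0/2$ for $\ell\le bR$. Keep only these $\ell$ and $s$ in
Duhamel's formula for (\ref{excess}), and use (\ref{rate}):
$$
\bar\rho(t)-\rho_*(t)\ge\frac bR\int_{\varepsilon t}^{t/2}D_0\,ds
\ge\frac bR\Big(\frac aR-\frac{CL^2}{R^2}\Big)\ge\frac{ba}{2t}.
$$
The matching upper bound is (\ref{apriori}). This contradiction proves (iii).

For $t\ge CL\Lambda$, the last assertion of Theorem 1 follows from (iii). Suppose
that $t\to\infty$ with $t<CL\Lambda$. If $t/L^2$ is bounded, a fraction at least
$b$ of the particles has not yet met a center, so $c(t)\ge b$. If
$t/L^2\to\infty$, we use $c(t)\ge c(CL\Lambda)\ge b/L$. In both cases
$\sqrt t\,c(t)\to\infty$, which completes the proof of Theorem 1.

\noindent{\bf Reactions on sparse arrays: sufficiency.} Assume the hypothesis of
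Theorem 2(i). Fix $K$ and $0<\varepsilon<1/2$, and put $R=\sqrt t$. Let $L$ be the
length of the longest gap meeting $[-4K'R,4K'R]$, where $K'=K'(t)\to\infty$ so
slowly that $L=o(R/\log R)$. Then $\Lambda$ and $L\log t$ are $o(R)$. By
(\ref{apriori}), $\rho(y,s)\le C/\sqrt s$ for $|y|\le3K'R$ and
$\varepsilon t/2\le s\le t$.

Apply (\ref{FK}) up to time $s/2$ or until a walk has moved by $K'R$. Until then,
adding all sites outside $[-4K'R,4K'R]$ to $S$ changes nothing, so (\ref{surv})
applies. For $|y|\le\frac32K'R$ and $\varepsilon t\le s\le t$ we get
$$
\rho_2(y,y;s)\le\frac Cs\Big(\frac\Lambda{\sqrt s}+\frac1{K'^2}\Big)=o(1/t).
$$

Let $|x|\le KR$. Represent $e(x-\h,x+\h;t)$ in (\ref{excess}) by two walks from
$x\mp\h$. Stop them when they meet, when one has moved by $K'R$, or at time
$(1-\varepsilon)t$, whichever comes first. The mean stopping time is at most $CR$,
so the source $Q=o(1/t)$ contributes $o(1/R)$. By Doob's inequality, the second
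alternative has probability at most $CR/(K'R)^2=o(1/R)$, and there we use
$e\le1$. By (\ref{free}), the third alternative contributes at most
$$
\sum_\ell k_{(1-\varepsilon)t}(\ell)E(\ell,\varepsilon t)\le C\varepsilon/R,
$$
with $C$ independent of $\varepsilon$. Hence $\rho(x,t)-\rho_*(t)=o(1/R)$
uniformly in $|x|\le KR$, which proves Theorem 2(i).

\noindent{\bf Reactions on sparse arrays: necessity.} Let $S$ be effective. Then
$\rho=\rho_*+o(1/R)$ for $|x|=O(R)$ and $R^2/4\le s\le2R^2$. If $\lambda=\infty$,
the same holds for a sufficiently large finite $\lambda=\lambda(R)$, which we use
instead. (Since $\rho\ge\rho_*$ and $\partial_s\rho\le\rho_0$, it suffices to
arrange this at finitely many points $(x,s)$.)

Test (\ref{one}) against $\varphi(x/R,s/R^2)$, where $0\le\varphi\le1$ is smooth,
nonzero and supported in $(\alpha,\beta)\times(1,2)$. The resulting integral of
$j$ tends to $-\iint\dot\varrho\,\varphi>0$. Hence
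\be\label{flux}
\sum_{x\in S\cap[\alpha R,\beta R]}\int_{R^2}^{2R^2}j(x,s)\,ds\ge b .
\ee
We show that each center contributes only $o(1/\log R)$ to this sum.

The first step is the estimate
\be\label{small}
\rho_2(y,z;s)=o(R^{-2})\quad\text{for }|y|=O(R),\ |y-z|\le3\sqrt R,\
R^2/2\le s\le2R^2 .
\ee
Take a window of length $O(R)$ that extends at least $R$ beyond $y$ and $z$. In
it, $\eta=\eta_*$ with probability tending to one, and the particle number has
bounded moments by (\ref{neg}). So the sum of $\rho_2-\rho_{*2}\ge0$ over pairs of
sites in the window tends to zero. Also
$\rho_{*2}(y',z')\le C(|y'-z'|+1)R^{-3}$, by (\ref{pair}) with $S=\Z$. Apply
(\ref{FK}) up to time $\delta R^2$, where $\delta<1/4$, or until a walk reaches
the boundary of the window. The boundary, the term $\rho_{*2}$ and the difference
$\rho_2-\rho_{*2}$ give the three terms of
$$
R^2\rho_2(y,z;s)\le C\big(\delta+\sqrt\delta+o(1)/\delta\big).
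$$
Since $\delta$ is arbitrary, (\ref{small}) follows.

Now start $X$ and $Y$ at a center $x\in[\alpha R,\beta R]$. Let $\sigma$ be the
first time that one of them has moved by $\sqrt R$. The time spent at $(x,x)$
before $\sigma$ is exponential. Its mean is the Green function of a planar walk at
the center of a square, which is at least $b\log R$. Therefore
$$
\lambda\P(T>\sigma)\le\frac\lambda{1+\lambda b\log R}\le\frac C{\log R}.
$$
Considering the first jump gives
$\lambda\P(T>1)\le\lambda[e^{-\lambda}+2/(2+\lambda)]\le3$. By the Markov property
at time $1$, $\lambda\P(T\wedge\sigma>R^2/2)\le Ce^{-bR}$. Apply (\ref{FK}) at
time $\sigma\wedge(R^2/2)$, using (\ref{small}) and $\rho_2\le\rho_0^2$. For
$R^2\le s\le2R^2$ this gives, uniformly in $x$,
$$
j(x,s)=\tfrac\lambda2\rho_2(x,x;s)=o\Big(\frac1{R^2\log R}\Big).
$$
Together with (\ref{flux}), this proves Theorem 2(ii).

By (ii), the number of centers of an effective set in $[2^k,2^{k+1})$, divided by
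$k$, tends to infinity. Summing over $k$ gives
$|S\cap[-R,R]|/\log^2R\to\infty$. Conversely, suppose that
$n(R)/\log^2R\to\infty$. For large $k$, place $k\omega_k$ centers as evenly as
possible in each of the intervals $\pm[2^k,2^{k+1})$. If the integers $\omega_k$
tend to infinity slowly enough, there are at most $n(R)$ centers in $[-R,R]$ for
large $R$. The gaps have length of order $2^k/(k\omega_k)$, so the set is
effective by (i). This proves Theorem 2(iii).

These results locate the range of validity of the Smoluchowski approach for pair
reactions. For $L^2\log L\ll t\ll a^2$, the law $c\sim a/(2t)$ is that of the rate
equation $\dot c=-(2/a)c^2$, whose constant comes from the two-particle problem.
There the approach is asymptotically exact, and the concentration is proportional
to $L\log L$ although $t\gg L^2$. For $t\gg a^2$ the period drops out of the
leading term, as predicted in \cite{OB,NN}, but the Smoluchowski amplitude is too
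large by the factor $\pi/2$. The period then survives as a shift of the mean
distance between particles:
$$
\frac1{c(t)}=\sqrt{4\pi t}-4a+o(a).
$$
We have not determined the form of $\theta$ inside the crossover. Nor do we treat
reactions of $m\ge3$ particles, to which the reduction to pair coalescence does
not apply.

Finally, neither periodicity nor a positive density of catalyst is needed.
Independently placed centers of any positive density, the setting of \cite{OB},
form an effective set almost surely, since their gaps grow at most
logarithmically. If the gap lengths are nondecreasing away from the origin, parts
(i) and (ii) of Theorem 2 together show that $S$ is effective if and only if
${\rm dist}(x,S)=o(|x|/\log|x|)$. For example, the array
$S=\{\pm\lfloor\exp(n^\gamma)\rfloor:\ n\ge1\}$, with $\gamma>0$, reproduces the
decay law of the fully catalytic lattice exactly when $\gamma<1/2$.

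\end{document}
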